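\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BM}{\bm{M}}
\newcommand{\BGx}{\bm{\xi}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{Rank-one convexity and polyconvexity for orthotropic elasticity tensors: a proof by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rank-one convex quadratic form on $3\times3$ matrices may fail to be polyconvex. Harutyunyan and Amirkhanyan recently proved that this never happens for the energy of a linearly elastic material with orthotropic symmetry. They obtain the required null Lagrangian from a minimax theorem and an analysis of the eigenspaces at a saddle point. We give a short direct proof: we write the null Lagrangian down, and check that it works by completing one square. No strict inequalities are imposed on the nine elastic moduli. The construction also reduces rank-one convexity in this class to the positive semidefiniteness of one explicit $3\times3$ matrix.
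\end{abstract}

\section{Introduction}
\label{Sec:1}

Morrey's quasiconvexity \cite{Morrey} governs the weak lower semicontinuity of integral functionals, and it is usually studied through two algebraic conditions. A function $f\colon\R^{N\times n}\to\R$ is \textit{rank-one convex} if it is convex along every line with a rank-one direction. It is \textit{polyconvex} \cite{Ball} if $f(\BGx)$ is a convex function of the minors of $\BGx$, the entries included. Polyconvexity implies quasiconvexity, which in turn implies rank-one convexity. For a quadratic form $f$, rank-one convexity is the inequality
\begin{equation}
\label{1.1}
f(x\otimes y)\geq0\quad\text{for all}\quad x\in\R^N,\ y\in\R^n,
\end{equation}
and it coincides with quasiconvexity. Polyconvexity of a quadratic form means that it is a nonnegative form plus a null Lagrangian, that is, plus a linear combination of $2\times2$ minors. These facts can be found in \cite{Dacorogna}.

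Condition (\ref{1.1}) implies polyconvexity when $\min(n,N)\leq2$, but not when $n=N=3$ \cite{Terpstra,Choi}, even if $f$ depends only on the strain $\frac12(\BGx+\BGx^T)$ \cite{Zhang}. The forms in this gap are of interest for the translation method in the theory of composites \cite{Milton}, so one would like to know which material symmetries allow them. Harutyunyan and Milton \cite{HarMil} showed that cubic symmetry does not. Harutyunyan and Amirkhanyan \cite[Theorem~3.1]{HarAmi} extended this to the whole orthotropic class, and their theorem is the subject of the present paper. We do not revisit their results on the trigonal class.

The proof in \cite{HarAmi}, the only one known to us, has two parts. The first is a short computation, which reduces the theorem to finding a positive semidefinite $3\times3$ matrix with a given diagonal and with off-diagonal entries in three given intervals. The second part shows that such a matrix exists, and it carries the difficulty. It expresses the least eigenvalue as a minimum over the spectraplex, applies Sion's minimax theorem, and extracts sign conditions from a saddle point. It then reaches a contradiction separately for each possible dimension of the least eigenspace, with further subcases in dimension two.

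We keep the first part, which we reproduce in full, and replace the second by a rule. \textit{Scale the diagonal to one and take each off-diagonal entry as close to zero as its interval allows. Then move the entry of least modulus as close as possible to the product of the other two.} Completing a square shows that the resulting matrix is positive semidefinite. The argument uses no duality, compactness or eigenvalues, and it gives the null Lagrangian in closed form.

The rule has relatives in other subjects. The product of the two known entries is the classical determinant-maximizing value for the missing entry of a $3\times3$ correlation matrix, see \cite{GJSW}. The device of keeping the strongest correlations and comparing the others with their products appears in the work of Lauritzen, Uhler and Zwiernik \cite{LUZ} on Gaussian models. Necessary and sufficient conditions for strong ellipticity, the strict form of (\ref{1.1}), were given for orthotropic materials by Chiri\c{t}\u{a}, Danescu and Ciarletta \cite{CDC} and by Han, Dai and Qi \cite{HDQ}. The conditions in \cite{CDC} already involve the cubic surface on which the matrix (\ref{2.4}) below is singular. None of these results is used in our proof.

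Section~\ref{Sec:2} proves the statement about matrices. Section~\ref{Sec:3} recalls the orthotropic class, and then states and proves the theorem (Theorem~\ref{Thm:3.1}). Matrices are set in boldface, and $e_1,e_2,e_3$ is the standard basis of $\R^3$.

\section{A criterion for positive semidefiniteness}
\label{Sec:2}

Let $d_1,d_2,d_3\in\R$, and let $I_{12},I_{13},I_{23}$ be nonempty closed bounded intervals, possibly single points. Call a symmetric $3\times3$ matrix $\BM$ \textit{admissible} if $M_{ii}=d_i$ for all $i$ and $M_{ij}\in I_{ij}$ for all $i<j$.

\begin{proposition}[Interval criterion]
\label{Pro:2.1}
Assume that
\begin{equation}
\label{2.1}
E(z):=\sum_{i=1}^3d_iz_i^2+2\sum_{i<j}\max_{s\in I_{ij}}(s\,z_iz_j)\geq0\quad\text{for all}\quad z\in\R^3.
\end{equation}
Then some admissible matrix is positive semidefinite.
\end{proposition}

\begin{proof}
Let $m_{ij}$ be the point of $I_{ij}$ nearest to $0$. Thus $m_{ij}$ is the left endpoint of $I_{ij}$ if $m_{ij}>0$, and the right endpoint if $m_{ij}<0$.

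\medskip
\noindent\textbf{Normalization.} We have $d_i=E(e_i)\geq0$. If $m_{ij}\neq0$, then (\ref{2.1}) at $z=\alpha e_i-\sgn(m_{ij})\beta e_j$ reads $d_i\alpha^2+d_j\beta^2\geq2|m_{ij}|\alpha\beta$, for all $\alpha,\beta\geq0$. Hence in all cases
\begin{equation}
\label{2.2}
m_{ij}^2\leq d_id_j.
\end{equation}
If some $d_k$ vanishes, then by (\ref{2.2}) the admissible matrix with off-diagonal entries $m_{ij}$ consists of a zero row and column and a positive semidefinite $2\times2$ block, and we are done. So let all $d_i$ be positive.

A substitution $z_i\to\delta_iz_i$ with $\delta_i\neq0$ multiplies $d_i$ by $\delta_i^2$, and multiplies $I_{ij}$ and $m_{ij}$ by $\delta_i\delta_j$. It affects neither the hypothesis nor the conclusion. We scale so that $d_1=d_2=d_3=1$, renumber so that $|m_{12}|\leq|m_{13}|\leq|m_{23}|$, and change the signs of $z_1$ and $z_2$ as needed to make $p:=m_{13}$ and $q:=m_{23}$ nonnegative. By (\ref{2.2}),
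\begin{equation}
\label{2.3}
|m_{12}|\leq p\leq q\leq1.
\end{equation}

\medskip
\noindent\textbf{The matrix.} Let $r$ be the point of $I_{12}$ nearest to $pq$. It lies between $m_{12}$ and $pq$, so $|r|\leq p$. The matrix
\begin{equation}
\label{2.4}
\BM=\begin{bmatrix}1&r&p\\ r&1&q\\ p&q&1\end{bmatrix}
\end{equation}
is admissible, and completing the square in $z_3$ gives
\begin{equation}
\label{2.5}
z^T\BM z=(pz_1+qz_2+z_3)^2+G(z_1,z_2),
\end{equation}
where
$$
G(a,b)=(1-p^2)a^2+2(r-pq)ab+(1-q^2)b^2.
$$
It remains to show that $G(a,b)\geq0$ for all $a,b\in\R$.

If $r\geq pq$, then $0\leq r-pq\leq p(1-q)\leq1-q^2\leq1-p^2$, and therefore
$$
G(a,b)\geq(r-pq)(a+b)^2\geq0.
$$

If $r<pq$, then $r$ is the right endpoint of $I_{12}$. Also $p>0$, since $p=0$ would give $r=0=pq$. Hence $p$ and $q$ are the left endpoints of $I_{13}$ and $I_{23}$. The vector $z=(|a|,\,|b|,\,-p|a|-q|b|)$ has $z_1z_2\geq0$, $z_1z_3\leq0$ and $z_2z_3\leq0$, so the three maxima in (\ref{2.1}) are attained at $r$, $p$ and $q$. By (\ref{2.5}),
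\[
G(a,b)\geq G(|a|,|b|)=z^T\BM z=E(z)\geq0.\qedhere
\]
\end{proof}

\section{Energies with orthotropic symmetry}
\label{Sec:3}

An elasticity tensor is orthotropic if it is invariant under the reflections in three mutually orthogonal planes. We take these to be the coordinate planes, since an orthogonal change of frame preserves both rank-one convexity and polyconvexity. In terms of the nine Voigt moduli, the energy of a displacement gradient $\BGx\in\R^{3\times3}$ is then
\begin{equation}
\label{3.1}
f(\BGx)=\sum_{i,j=1}^3C_{ij}\xi_{ii}\xi_{jj}+\sum_{i<j}\mu_{ij}(\xi_{ij}+\xi_{ji})^2,
\end{equation}
where $C_{ij}=C_{ji}$ and $(\mu_{23},\mu_{13},\mu_{12})=(C_{44},C_{55},C_{66})$. The moduli are arbitrary real numbers.

\begin{theorem}[Harutyunyan and Amirkhanyan]
\label{Thm:3.1}
If the orthotropic energy (\ref{3.1}) is rank-one convex (equivalently, quasiconvex), then it is polyconvex.
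\end{theorem}

\begin{proof}
The test vectors and the identity (\ref{3.3}) below come from \cite[Section~3]{HarAmi}. By (\ref{1.1}) we have $\mu_{ij}=f(e_i\otimes e_j)\geq0$, so we may set
\begin{equation}
\label{3.2}
d_i=C_{ii},\qquad I_{ij}=[\,C_{ij},\ C_{ij}+2\mu_{ij}\,].
\end{equation}
Given $z\in\R^3$, put $x_i=\sqrt{|z_i|}$ and $y_i=\sgn(z_i)\sqrt{|z_i|}$. Then $x_iy_i=z_i$ and $(x_iy_j+x_jy_i)^2=4\max(z_iz_j,0)$, whence
$$
0\leq f(x\otimes y)=\sum_{i=1}^3C_{ii}z_i^2+2\sum_{i<j}\bigl(C_{ij}z_iz_j+2\mu_{ij}\max(z_iz_j,0)\bigr)=E(z).
$$
Proposition~\ref{Pro:2.1} now gives a positive semidefinite matrix $\BM$ with $M_{ii}=C_{ii}$ and, for $i<j$, $M_{ij}=C_{ij}+2t_{ij}$ with $0\leq t_{ij}\leq\mu_{ij}$. Since $(\xi_{ij}+\xi_{ji})^2-(\xi_{ij}-\xi_{ji})^2=4\xi_{ij}\xi_{ji}$, we have
\begin{equation}
\label{3.3}
\begin{aligned}
f(\BGx)={}&\sum_{i,j=1}^3M_{ij}\xi_{ii}\xi_{jj}
+\sum_{i<j}\Bigl[(\mu_{ij}-t_{ij})(\xi_{ij}+\xi_{ji})^2+t_{ij}(\xi_{ij}-\xi_{ji})^2\Bigr]\\
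&-4\sum_{i<j}t_{ij}(\xi_{ii}\xi_{jj}-\xi_{ij}\xi_{ji}).
\end{aligned}
\end{equation}
The first line on the right is a nonnegative, hence convex, quadratic form in $\BGx$. The second is a linear combination of $2\times2$ minors. Thus $f$ is polyconvex.
\end{proof}

Undoing the normalization expresses the null Lagrangian directly through the moduli.

\begin{corollary}[Explicit null Lagrangian]
\label{Cor:3.2}
Let $f$ be given by (\ref{3.1}), with $C_{11},C_{22},C_{33}>0$ and all $\mu_{ij}\geq0$. Let $m_{ij}$ be the point nearest to $0$ of the interval $I_{ij}$ in (\ref{3.2}), and number the axes so that $m_{12}^2C_{33}\leq m_{13}^2C_{22}\leq m_{23}^2C_{11}$. Define the symmetric matrix $\BM$ by $M_{ii}=C_{ii}$ and
$$
M_{13}=m_{13},\qquad M_{23}=m_{23},\qquad
M_{12}=\text{the point of $I_{12}$ nearest to }\ \frac{m_{13}m_{23}}{C_{33}}.
$$
Then $f$ is rank-one convex if and only if $\BM$ is positive semidefinite. In that case (\ref{3.3}) with $t_{ij}=\frac12(M_{ij}-C_{ij})$ writes $f$ as a convex form plus a null Lagrangian.
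\end{corollary}

\begin{proof}
The substitution $z_i\to\delta_iz_i$ multiplies both $I_{12}$ and $m_{13}m_{23}/C_{33}$ by $\delta_1\delta_2$. With $\delta_i=\pm C_{ii}^{-1/2}$ and suitable signs, it therefore produces (\ref{2.3}) and carries $\BM$ to the congruent matrix (\ref{2.4}). If $f$ is rank-one convex, that matrix is positive semidefinite by the two proofs above. Conversely, $\BM$ is admissible, so if it is positive semidefinite then the first line of (\ref{3.3}) is nonnegative. The second line vanishes at $\BGx=x\otimes y$, and (\ref{1.1}) follows.
\end{proof}

\end{document}
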